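\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\huge \bf An Extra Dimensional GIM Mechanism}
\vskip.1cm
{\huge \bf with Protected $W$ and $Z$ Couplings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Warped models have a GIM mechanism if flavor is broken only by UV brane kinetic terms of the right handed quarks. All left handed doublets are then as composite as the top, and the resulting shifts of their $W$ and $Z$ couplings give the leading bound on these models. We show that the shifts can be forbidden by a symmetry, if the quarks and the Higgs are doublets of two different bulk SU(2) groups. At tree level and zero momentum, and to all orders in the Higgs VEV, we bound the shift for a light left handed quark $f$ by $2m_f^2/(m_tM)$, where $M$ is the lightest Kaluza-Klein quark mass. There are no tree-level flavor changing neutral currents, and the bulk and IR brane keep the full U(3) flavor symmetry. First row CKM unitarity holds at tree level to $10^{-8}$, while the usual representations violate it by more than $5\times10^{-3}$ for 5 TeV gauge resonances. We give two implementations and estimate the breaking of the protection by top loops.
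\end{abstract}

\section{Introduction}

Warped extra dimensions~\cite{RS} with bulk fermions~\cite{bulk} can explain the quark mass hierarchy, but their flavor changing neutral currents (FCNC's) push the Kaluza-Klein (KK) scale to about 20 TeV~\cite{CFW}. The alternative is to impose flavor symmetries~\cite{RZ}. Cacciapaglia et al.~\cite{CCGMTW} showed that a flavor symmetric bulk and IR brane, together with UV brane kinetic mixing of the right handed quarks, give a Glashow-Iliopoulos-Maiani (GIM) mechanism~\cite{GIM} for the $Z$ and for all KK gauge bosons. They also found that the simplest version fails once the top is included. The light doublets have the same wave function as the third one, and their gauge couplings shift by $(m_tR')^2$, where $1/R'$ is the IR scale. Of the two remedies they proposed, one breaks the flavor symmetry on the IR brane and still shifts the left handed up-type couplings, and the other reintroduces FCNC's.

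This scenario is now known as left compositeness or left universality, and the obstruction has remained~\cite{RW,BBSST,GRRV}. Unitarity of the Cabibbo-Kobayashi-Maskawa (CKM) matrix and the hadronic $Z$ width require quark partners heavier than about $35\,m_t$~\cite{BCS}. The same couplings give the leading bound on the leptonic version~\cite{DEPS}. The custodial parity of~\cite{ACDP} is not enough, since it protects one member of a doublet and leaves the other member and the $W$ coupling exposed. Low scales have instead been reached by reducing the flavor symmetry~\cite{triviality,BBSST,GRRV}, by making the right handed quarks universal~\cite{RW}, or through cancellations between resonances~\cite{Mats}. The first two options in general bring back tree-level FCNC's.

In this paper we show that the $Zu_Lu_L$, $Zd_Ld_L$ and $Wu_Ld_L$ couplings can be protected together, with the GIM mechanism intact. We treat the weak isospin of the quarks in the way that~\cite{CCGMTW} treats flavor. In the bulk it is a separate symmetry, which the Higgs does not break, and it is tied to the isospin of the Higgs only on the UV brane. The left handed quarks are then singlets of the custodial group. They learn about electroweak breaking only through their right handed partners, so the shift of each coupling is controlled by the mass of that quark.

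Two ingredients have appeared before. The protection of custodial singlets was pointed out in~\cite{ACDP}, and is routinely used for $t_R$. A diagonal embedding of SU(2)$_L$ in two SU(2) factors is used in composite leptoquark models~\cite{GNR,DL}. In particular, the electroweak representations of our Model A are listed in footnote 9 of~\cite{GNR}, where they are regarded as giving up the protection of $Z\to b\bar b$. What is new here is that these representations protect all couplings of the doublet, the bound on the corrections at finite quark mass, and the resulting GIM models with a heavy top. As in~\cite{CCGMTW}, the mass hierarchy is put in by hand.

The paper is organized as follows. In Sec.~2 we define the setup, give the symmetry argument, and derive the bounds from the 5D wave functions. In Sec.~3 we turn to the dual conformal field theory (CFT) and discuss loops. In Sec.~4 we compare with the usual representations, show that the extra SU(2) is needed, and describe the two models and their remaining constraints. Sec.~5 contains our conclusions.

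\section{Symmetry considerations}

We work in a slice of AdS$_5$ with $ds^2=(R/z)^2(dx^2-dz^2)$, $R\le z\le R'$, and write $L=\log R'/R$. The bulk gauge group is
\begin{equation}
SU(3)_c\times G_q\times G_H\times U(1)_X .
\end{equation}
For a Higgs on the IR brane (RS1)~\cite{ADMS} we take $G_H=SO(4)=SU(2)_H\times SU(2)_R$, with equal couplings for the two factors. For the minimal composite Higgs (MCH)~\cite{MCH} we take $G_H=SO(5)$, broken to SO(4) on the IR brane. The new factor $G_q$ is not broken on the IR brane. Each generation consists of two bulk fermions,
\begin{equation}
Q\sim({\bf r},{\bf 1})_X\,,\qquad P\sim({\bf r},{\bf N})_X\,,
\end{equation}
where ${\bf N}={\bf 4}$ or ${\bf 5}$ is the vector of $G_H$. We will consider two choices:
\begin{equation}
\begin{array}{cccc}
 & G_q & {\bf r} & X\\
\mbox{Model A} & SU(2)_q & {\bf 2} & 1/6\\
\mbox{Model B} & SU(2)_q\times SU(2)_{q'} & ({\bf 2},{\bf 2}) & 2/3
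\end{array}
\end{equation}
The UV brane preserves only the standard model (SM) group, with
\begin{equation}
T_L^a=T_q^a+T_H^a\,,\qquad Y=T^3_{q'}+T_R^3+X\,,
\end{equation}
where $T_{q'}=0$ in Model A. The bulk has a U(3)$_Q\times$U(3)$_P$ flavor symmetry, which we treat as global. The IR brane preserves its diagonal subgroup, and the UV brane preserves U(3)$_Q$. The leptons are taken to be elementary, that is, localized on the UV brane.

Let $\chi(z)$ and $\psi(z)$ be the left and right handed wave functions, with a factor $(z/R)^2$ removed so that the measure is $dz$. A mode of mass $m$ obeys~\cite{interval}
\begin{equation}
\label{eom}
\chi'+\frac cz\,\chi=m\psi\,,\qquad -\psi'+\frac cz\,\psi=m\chi\,,
\end{equation}
with $c=c_L$ for $Q$ and $c=c_R$ for $P$. The IR boundary conditions (BC's) are
\begin{equation}
\label{IR}
\chi_P=\mu\,\chi_Q\otimes\phi\,,\qquad \psi_Q=-\mu\,\phi^T\psi_P\qquad (z=R')\,,
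\end{equation}
where $\phi$ is a real unit vector in ${\bf N}$. In RS1, $\phi=\hat\phi$ is the direction of the Higgs VEV, and $\mu=Y_5vR'$ comes from the Yukawa coupling. In the MCH, $\mu$ is a brane mass term. There we gauge the Wilson line onto the IR brane, so that $\phi=(\sin\theta\,\hat\phi,\cos\theta)$. We define $s=\sin\theta$ for the MCH and $s=1$ for RS1.

On the UV brane the doublet of $Q$ with $Y=1/6$ has $\psi_Q=0$, and the exotic doublet of Model B has $\chi_Q=0$. The right handed quarks lie along two unit vectors $e_u,e_d\in{\bf r}\otimes{\bf 4}$, which are SU(2)$_L$ singlets with $Y=2/3$ and $-1/3$. In Model A they are unique. In Model B we take $e_u$ in the $({\bf 1},{\bf 1})$ and $e_d$ in the $({\bf 1},{\bf 3})$ of the diagonal SO(4). These components have kinetic matrices ${\cal K}_u,{\cal K}_d\ge0$, and all other components of $\psi_P$ vanish:
\begin{equation}
\label{UV}
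\psi_P=e_u\psi_u+e_d\psi_d\,,\qquad e_{u,d}^\dagger\,\chi_P=m\,{\cal K}_{u,d}\,\psi_{u,d}\qquad(z=R)\,.
\end{equation}
As in~\cite{CCGMTW}, we assume that these two matrices are the only sources of flavor violation.

We will show that this setup has the following tree-level properties, for all values of $c_L$, $c_R$, $\mu$, $\theta$ and ${\cal K}_{u,d}$ that reproduce the quark masses. There are no FCNC's, and the charged currents involve a single unitary matrix $V$. Write the zero momentum couplings of the five light quarks as $T^3-Q_{em}\sin^2\theta_W+\delta g_{L,R}$ for the $Z$, and as $V_{ij}(1+\omega^L_{ij})$ and $V_{ij}\,\omega^R_{ij}$ for the $W$, normalized to those of elementary fermions. Then
\begin{align}
|\delta g_L^f|&\le2\delta_f\,, & |\omega^L_{ij}|&\le2(\delta_i+\delta_j)\,, & \delta_f&\equiv\frac{m_f^2}{m_tM}\,,\label{mainL}\\
|\delta g_R^f|&\le\frac{m_f^2}{m_t^2}\,, & |\omega^R_{ij}|&\le\frac{2m_im_j}{m_t^2}\,.\label{mainR}
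\end{align}
Here $M$ is the lightest KK quark mass in the limit ${\cal K}_{u,d}\to\infty$. In practice it is the mass of the lightest vector-like partner of the first generation, and we assume $M>m_t$.

The absence of FCNC's follows from the argument of~\cite{CCGMTW}, which the exotic fields do not spoil because their BC's are flavor blind. The only flavor matrix in the equations for the charge $2/3$ fields is ${\cal K}_u$, and the only one for charge $-1/3$ is ${\cal K}_d$. We rotate all fields of the first kind by the matrix $U_u$ that diagonalizes ${\cal K}_u$, and all fields of the second kind by $U_d$. Each sector then has a U(1)$^3$ symmetry, which is respected by the Higgs and by all neutral gauge bosons and their KK modes. The couplings between the two sectors are proportional to $V=U_u^\dagger U_d$.

The protection of the couplings comes from a second symmetry. A quark becomes massless when its eigenvalue of ${\cal K}$ goes to infinity. In this limit (\ref{UV}) reduces to $\psi_P(R)=0$ for {\it all} components, which is invariant under $G_H$. We call this the symmetric limit. It has exactly one massless doublet per generation,
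\begin{equation}
\label{zero}
\chi_{0,Q}={\cal N}x^{-c_L}\,q\,,\qquad \chi_{0,P}=\mu\,{\cal N}x^{-c_R}\,q\otimes\phi\,,\qquad x=z/R'\,,
\end{equation}
where $q$ is the $Y=1/6$ doublet in ${\bf r}$. The fraction $\epsilon$ of this mode that lies in $P$ cannot be negligible, since it generates the top mass. However, the generators $t$ of $G_H$ are antisymmetric and $\phi$ is real, so that
\begin{equation}
\label{nocurrent}
\chi_0^\dagger\,t\,\chi_0\;\propto\;\phi^Tt\,\phi=0\qquad\mbox{at every }z\,.
\end{equation}
Thus the massless quarks do not couple to the only bulk gauge fields that feel the Higgs VEV. They carry their full isospin under SU(2)$_q$, in both $Q$ and $P$.

In terms of SM representations this is a cancellation. In Model A with an RS1 Higgs, the state $u_L\otimes\phi$ has weight $1/4$ in a singlet, $1/4$ in the $T_L^3=0$ member of a triplet, and $1/2$ in the $T_L^3=1$ member of another triplet. The average of $T^3_L$ is still $1/2$.

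Let us now restore the quark masses. Denote by $\chi_n$ the orthonormal modes of the symmetric limit, and by $M_n$ their masses, with $M_0=0$ and $M_n\ge M$ otherwise. Fix a quark with eigenvalue $k$ of ${\cal K}$, direction $e=e_u$ or $e_d$, mass $0<m<M$, and wave functions $\chi,\psi$ with $\|\chi\|=1$. Define
\begin{equation}
w_n=e^\dagger\chi_{n,P}(R)\,,\qquad c_n=\int dz\,\chi_n^\dagger\chi\,,\qquad \psi_e=e^\dagger\psi_P(R)\,.
\end{equation}
Equation (\ref{eom}) implies
\begin{equation}
\left(M_n\psi_n^\dagger\chi-m\chi_n^\dagger\psi\right)'=(m^2-M_n^2)\,\chi_n^\dagger\chi\,.
\end{equation}
Both terms in the bracket vanish at $R'$ by (\ref{IR}). At $R$ only the $e$ component of the second one survives. Integrating, we find
\begin{equation}
\label{cn}
c_n=\frac{m\,\psi_e\,w_n^*}{m^2-M_n^2}\,.
\end{equation}
The $\chi_n$ are the eigenfunctions of the quadratic form $\|\chi'+c\chi/z\|^2$. Our $\chi$ lies in its domain, since it obeys the first condition in (\ref{IR}) and the Dirichlet condition on the exotic doublet. Its expansion therefore converges together with its first derivative in $L^2$, and hence also at $z=R$. Moreover $m^2\|\psi\|^2=\sum_nM_n^2|c_n|^2$. The remaining BC, $\sum_nc_nw_n=mk\psi_e$, becomes the mass equation
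\begin{equation}
\label{mass}
\frac1{m^2}=\frac k{|w_0|^2}+\Gamma(m^2)\,,\qquad
\Gamma(m^2)=\frac1{|w_0|^2}\sum_{n>0}\frac{|w_n|^2}{M_n^2-m^2}\,.
\end{equation}
There is one function $\Gamma_u$ for all up-type quarks and one function $\Gamma_d$ for all down-type quarks. Since $k\ge0$ for the top, we have $\Gamma_u(m_t^2)\le1/m_t^2$.

The same bound holds for $\Gamma_d$. In the symmetric limit the fields split into decoupled sectors: the doublet $q$ together with $q\otimes\phi$, the corresponding exotic fields in Model B, and the components of $P$ orthogonal to $\phi$. Within a sector all components obey the same equations. Call $\sigma_q$, $\sigma_{ex}$ and $\sigma_\perp$ the sums $\sum_{n>0}|\chi_{n,P}(R)|^2/(M_n^2-m^2)$ for one component of each sector. They are positive for $m<M$. The weights of $e_{u,d}$ in these sectors follow from writing each SU(2) singlet as $\varepsilon_{\alpha\beta}/\sqrt2$:
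\begin{equation}
\label{weights}
\begin{array}{cccc}
 & q & ex & \perp\\
\mbox{Model A, $e_u$ and $e_d$} & s^2/4 & - & 1-s^2/4\\
\mbox{Model B, $e_d$} & s^2/4 & 0 & 1-s^2/4\\
\mbox{Model B, $e_u$} & s^2/8 & s^2/8 & 1-s^2/4
\end{array}
\end{equation}
With $b=|\chi_{0,P}(R)|^2$, the first two rows give $b\,\Gamma=\sigma_q+(4/s^2-1)\sigma_\perp$. The last row gives $b\,\Gamma=\sigma_q+\sigma_{ex}+2(4/s^2-1)\sigma_\perp$. So in both models
\begin{equation}
\label{Gamma}
\Gamma_d(m_t^2)\le\Gamma_u(m_t^2)\le\frac1{m_t^2}\,.
\end{equation}

All five light quarks have $2m^2\le m_t^2$, and therefore
\begin{equation}
(M_n^2-m^2)^2\ge M_n^2(M_n^2-m_t^2)\,.
\end{equation}
Using this and (\ref{Gamma}) in (\ref{cn}), we obtain
\begin{align}
\sum_{n>0}\left|\frac{c_n}{c_0}\right|^2&=\frac{m^4}{|w_0|^2}\sum_{n>0}\frac{|w_n|^2}{(M_n^2-m^2)^2}\le\frac{m^4}{M^2}\,\Gamma(m_t^2)\le\frac{m^4}{M^2m_t^2}\,,\label{angle}\\
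\|\psi\|^2&\le\frac{m^2}{|w_0|^2}\sum_{n>0}\frac{M_n^2|w_n|^2}{(M_n^2-m^2)^2}\le m^2\,\Gamma(m_t^2)\le\frac{m^2}{m_t^2}\,.
\end{align}
The left side of (\ref{angle}) is $\tan^2\vartheta$, where $\vartheta$ is the angle between $\chi$ and $\chi_0$. Choosing $c_0>0$ and using $2\sin(\vartheta/2)\le\tan\vartheta$, we conclude that
\begin{equation}
\label{close}
\|\chi^f-\chi_0\|\le\delta_f\,,\qquad \|\psi^f\|\le\frac{m_f}{m_t}\,.
\end{equation}

It remains to couple these wave functions to the gauge fields. We use the UV brane values ${\cal W}^a,{\cal B}$ as the interpolating fields~\cite{BPRS}. The leptons couple only to these, so every semileptonic amplitude is a UV to UV propagator times a quark vertex. This includes the exchange of the whole KK tower. The neutral source can be written as ${\cal B}\,Q_{em}+({\cal W}^3-{\cal B})T_L^3$. Any generator that is unbroken on the IR brane, in particular $Q_{em}$ and $T_q^a$, extends into the bulk with the profile $h(p,z)$ defined by
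\begin{equation}
z\,(h'/z)'+p^2h=0\,,\qquad h(R)=1\,,\qquad h'(R')=0\,.
\end{equation}
This profile does not depend on the Higgs VEV, and $h(0,z)=1$. A unit source for $T_L^a$ produces the bulk field
\begin{equation}
{\cal O}^a(p,z)=h(p,z)\,T_q^a+{\cal A}^a(p,z)\,,
\end{equation}
where ${\cal A}^a$ lies in the algebra of $G_H$. By (\ref{nocurrent}) the second term does not couple to $\chi_0$. Every gauge vertex of a massless left handed quark is therefore the SM vertex times one common form factor,
\begin{equation}
\label{F}
F(p^2)=\int dz\,|\chi_0|^2\,h(p,z)\,,\qquad F(0)=1\,.
\end{equation}

For massive quarks we also need the size of ${\cal A}^a$. At $p=0$ the solutions of the bulk equation are $1$ and $z^2$. The part of $T_H^a$ that leaves $\phi$ invariant is $\Pi\,T_H^a\Pi$, with $\Pi=1-\phi\phi^T$, and it stays flat. The broken part falls off, so that
\begin{equation}
\label{profile}
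{\cal A}^a(0,z)=(1-y)\,T_H^a+y\,\Pi\,T_H^a\Pi\,,\qquad y=y_0\,\frac{z^2-R^2}{R'^2-R^2}\,.
\end{equation}
In the MCH the Dirichlet condition gives $y_0=1$. In RS1 the brane mass term gives $y_0/(1-y_0)=g_*^2v^2(R'^2-R^2)/4$, where $g_*=g_5/\sqrt R$ is the $G_H$ coupling. In both cases $0\le y\le1$. Hence, as matrices at each $z$, $\|{\cal O}^3\|\le1$ and $\|{\cal O}^\pm\|\le2$. By (\ref{close}),
\begin{equation}
\left|\langle\chi^i|{\cal O}|\chi^j\rangle-\langle\chi_0|{\cal O}|\chi_0\rangle\right|\le\|{\cal O}\|\,(\delta_i+\delta_j)\,,
\end{equation}
where $\chi_0$ stands for the appropriate member of the doublet. This is (\ref{mainL}). The brane part of a right handed quark is an SU(2)$_L$ singlet, so only its bulk part couples to ${\cal O}$. The bound $\|{\cal O}\|\,\|\psi^i\|\,\|\psi^j\|$ on this coupling is (\ref{mainR}). No expansion in $v$, $\mu$ or $\theta$ was made at any step.

\section{Holographic interpretation in warped space}

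In the dual description~\cite{RZ} the CFT has a global symmetry $G_q\times G_H\times U(1)_X\times U(3)$, in addition to color. The elementary quarks mix with its operators through
\begin{equation}
\lambda_q\,\bar q_L{\cal O}_Q+\bar u_R\,\lambda_u\,e_u^\dagger{\cal O}_P+\bar d_R\,\lambda_d\,e_d^\dagger{\cal O}_P+{\rm h.c.}\,,
\end{equation}
where $\lambda_q$ is flavor universal and $\lambda_{u,d}^\dagger\lambda_{u,d}\propto{\cal K}_{u,d}^{-1}$. The coupling $\lambda_q$ preserves both U(3) and $G_H$. Apart from the weak gauging, the same spurions $\lambda_{u,d}$ that break flavor are the only ones that break $G_H$.

This shows that the protection does not rely on a weakly coupled 5D description. Set $\lambda_{u,d}=0$ and treat the gauge fields as backgrounds. Then $G_H$ is exact, and among the light fields it acts only on the real Higgs vector $\Phi$. A vertex correction is an operator $\bar q_L\gamma^\mu Tq_L\,J_\mu$, where $J_\mu$ is a $G_H$ singlet built from $\Phi$ and one covariant derivative. Up to a function of $\Phi^2$, the only such object is $\Phi^TD_\mu\Phi=\frac12\partial_\mu\Phi^2$, which contains no gauge field. In particular both of the operators
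\begin{equation}
\label{ops}
(H^\dagger i\overleftrightarrow D_\mu H)(\bar q_L\gamma^\mu q_L)\,,\qquad
(H^\dagger i\overleftrightarrow D_\mu^aH)(\bar q_L\gamma^\mu\tau^aq_L)
\end{equation}
are absent to all orders in $\lambda_q$ and in the strong coupling. The parity of~\cite{ACDP} removes only one combination of them. The same argument would forbid the corresponding operators for partially composite lepton doublets.

Operators such as $\bar q_L\gamma^\mu\tau^aq_L\,D^\nu W^a_{\mu\nu}$ remain allowed, and they produce the form factor (\ref{F}). Their effect is proportional to the weak coupling $g^2$, while that of (\ref{ops}) would be proportional to $g_*^2$.

The spurions $\lambda_{u,d}$ can regenerate (\ref{ops}) in two ways. If they are attached to the external flavor indices, the coefficients are proportional to $y_uy_u^\dagger$ or $y_dy_d^\dagger$, as in minimal flavor violation~\cite{MFV}. At tree level these are the terms bounded in (\ref{mainL}). If instead they are closed into a loop of the elementary $t_R$, the result is flavor universal. Because $G_H$ is broken only on the UV brane, this loop has no counterterm in the bulk or on the IR brane.

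We have not computed this loop. By the power counting of~\cite{SILH}, its size relative to an unprotected vertex correction at the same compositeness is
\begin{equation}
\label{loop}
\frac{N_c\lambda_t^2}{16\pi^2}\,\left|e_u^\dagger T_q^3T_H^3e_u\right|=\frac{N_c\lambda_t^2}{64\pi^2}\,,
\end{equation}
up to a coefficient of order one. This is about $0.1$ for $\lambda_t\simeq4$. Weak gauge loops are suppressed in the same way by $g^2/16\pi^2$. Beyond tree level, (\ref{loop}) rather than (\ref{mainL}) sets the accuracy of the protection. The situation is the same as for the $T$ parameter in custodial models.

\section{Applications to models}

To see what has been gained, we first repeat the calculation for the usual representations. We use RS1 with flavor universal Yukawa couplings, and work to leading order in $v^2R'^2$. In the doublet model, which is the minimal setup of~\cite{CCGMTW}, we have $Q\sim({\bf 2},{\bf 1})$ and $P\sim({\bf 1},{\bf 2})$. In the bidoublet model $Q\sim({\bf 2},{\bf 2})$, the up-type $P$ is a singlet, and the down-type Yukawa coupling is negligible.

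In both cases a fraction $\epsilon$ of the massless $u_L$ lies in an SU(2)$_L$ singlet. In the doublet model the same is true of $d_L$. From (\ref{profile}), the left handed gauge field is reduced by $\beta x^2$, with $\beta=g_*^2v^2R'^2/8$, and the SU(2)$_R$ field is increased by the same amount. Adding the two effects gives
\begin{align}
\mbox{doublet:}\quad&\omega^L=-\epsilon-\beta\langle x^2\rangle\,, &&\delta g_L^u=-\delta g_L^d=\omega^L/2\,,\label{usual}\\
\mbox{bidoublet:}\quad&\omega^L=-\epsilon/2-\beta\langle x^2\rangle\,, &&\delta g_L^u=\omega^L\,,\quad\delta g^d_L=0\,,\nonumber
\end{align}
where the average is taken over the zero mode.

The top mass bounds $\epsilon$ from below. At this order the massive modes of $P$ have $\chi_P(R')=0$. Their Green function at $z=R$, and the norm of the zero mode, give
\begin{equation}
\label{integrals}
\sigma(0)=\int dz\,(z/R)^{2c_R}\,,\qquad \epsilon=b\int dz\,(z/R)^{-2c_R}\,.
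\end{equation}
The mass equation (\ref{mass}) requires $m_t^2\le b/\sigma(0)$. By the Cauchy-Schwarz inequality the product of the two integrals is at least $(R'-R)^2$. Thus $\epsilon\ge(m_tR')^2$ for $R\ll R'$, whatever the bulk masses are.

The unitarity deficit $\Delta=1-\sum_j|V_{uj}(1+\omega^L_{uj})|^2$ is therefore at least $2(m_tR')^2$ in the doublet model and $(m_tR')^2$ in the bidoublet model. The measured value is $\Delta=(1.6\pm0.7)\times10^{-3}$~\cite{PDG}. We use the running masses at 1 TeV, $m_t\simeq150$, $m_b\simeq2.5$, $m_c\simeq0.55$ and $m_s\simeq0.05$ GeV~\cite{masses}. At two sigma the first KK gauge boson, with $m_{KK}\simeq2.45/R'$, must then be heavier than 9.5 TeV and 6.7 TeV respectively.

Model 1 of~\cite{CCGMTW} avoids the $\epsilon$ term by breaking flavor on the IR brane, but it keeps the gauge term. At its reference point, $1/R'=1.5$ TeV and $c_L=0.47$, with $L=35$ and elementary leptons, this term gives $\Delta\simeq3\times10^{-3}$. In Models A and B both terms are absent, as shown in Table~\ref{tab}.

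\begin{table}[t]
\begin{center}
\begin{tabular}{|l||c|c|c|}
\hline
 & $|\Delta|$ & $|\delta g_L^{u,c}|$ & $|\delta g_L^{d,s,b}|$\\
\hline
doublet & $\ge1.1\times10^{-2}$ & $\ge2.8\times10^{-3}$ & $\ge2.8\times10^{-3}$\\
bidoublet & $\ge5.6\times10^{-3}$ & $\ge2.8\times10^{-3}$ & $\simeq0$\\
\hline
Models A, B & $<10^{-8}$ & $<3\times10^{-6}$ & $<6\times10^{-5}$\\
\hline
\end{tabular}
\caption{Tree-level deviations at zero momentum with a U(3) symmetric bulk and IR brane. The first two rows are leading order results for $1/R'=2$ TeV, or $m_{KK}=4.9$ TeV. The last row follows from (\ref{mainL}) for any parameters with $M\ge1.5$ TeV.}
\label{tab}
\end{center}
\end{table}

The gauge term also shows why the bulk group has to be enlarged. Suppose that SU(2)$_L$ is the diagonal subgroup of several SU(2) factors. On the quark doublet, the generators of the $k$-th factor reduce to $a_k\tau^a/2$, and on the Higgs to $b_k\tau^a/2$, with $\sum a_k=\sum b_k=1$. The brane mass term reduces the $k$-th profile by $g_{*k}^2b_kv^2R'^2x^2/8$, so that
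\begin{equation}
\omega^L_{\rm gauge}=-\frac{v^2R'^2}{8}\,\langle x^2\rangle\sum_kg_{*k}^2\,a_kb_k\,.
\end{equation}
This does not involve the Yukawa couplings. It can therefore be absent for all values of the couplings only if every $a_kb_k$ vanishes, which is impossible with a single factor.

With two factors and the Higgs a doublet of SU(2)$_H$, we need $a_H=0$. A doublet contained in the product of spins $j_q=j_H\pm\frac12$ and $j_H$ has $a_H=-2j_H/3$ or $2(j_H+1)/3$. The only solution is $j_H=0$, $j_q=\frac12$. If $Q$ is also an SU(2)$_R$ singlet, the Yukawa coupling then fixes $P$ to be that of Model A.

The protection has a cost, which is that $t_R$ has only a partial overlap with $q\otimes\phi$. Take $k=0$ for the top, $|c_R|<1/2$ and $R\ll R'$. Then (\ref{mass}), (\ref{weights}) and (\ref{integrals}) give, to leading order in $v$,
\begin{equation}
\label{top}
m_t\simeq\frac{\kappa\,s}{R'}\sqrt{\epsilon\,(1-4c_R^2)}\,,\qquad \kappa_A=\frac12\,,\quad\kappa_B=\frac1{2\sqrt2}\,.
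\end{equation}
In RS1, $\epsilon\simeq\mu^2f_L^2/(1-2c_R)$, with $f_L^2=(1-2c_L)/(1-e^{-(1-2c_L)L})$. In the MCH, $s\simeq g_*vR'/2$. On the $Z$ pole the form factor is
\begin{equation}
F(m_Z^2)-1\simeq\frac{m_Z^2R'^2}{4}\left\langle x^2(1-2\log x)\right\rangle\le\frac{m_Z^2R'^2}{4}\,.
\end{equation}
It lacks the factor $g_*^2/g^2\sim L$ that enhances the gauge term in (\ref{usual}).

\vspace*{0.2cm}
{\bf Model A.}
\vspace*{0.2cm}

This is the smallest implementation. In RS1 it has ten Dirac fields per generation and color, compared with eight in Model 1 of~\cite{CCGMTW}. As an example take $1/R'=2$ TeV, $L=35$, $c_L=0.45$ and $c_R=0$. Equation (\ref{top}) requires $\epsilon\simeq0.023$ and $Y_5\simeq3.8$, just inside the limit $Y_5<4$ adopted in~\cite{CCGMTW}. The $\perp$ tower starts at $\pi/(2R')\simeq3.1$ TeV, and the lightest state of the $q$ sector differs from this by a relative amount of order $\mu^2\simeq0.2$. We find $F(m_Z^2)-1\simeq6\times10^{-5}$. Thus two percent of each light doublet sits in $P$, while its couplings are those of the SM to about $10^{-4}$.

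In this model $t_R$ belongs to a doublet of SU(2)$_R$. It therefore contributes to the $T$ parameter at one loop, at order $\lambda_t^4$, as in~\cite{ADMS}.

\vspace*{0.2cm}
{\bf Model B.}
\vspace*{0.2cm}

This model has twice as many fermions, and in return it also keeps the usual custodial protections. Under the diagonal SO(4) the doublets are in a $({\bf 2},{\bf 2})_{2/3}$, $t_R$ is a singlet, and $b_R$ is in a $({\bf 1},{\bf 3})_{2/3}$. We can also impose the parity that exchanges $q\leftrightarrow q'$ and $H\leftrightarrow R$. These are the assignments of~\cite{ACDP}. So $\lambda_t$ alone does not generate $T$, and the terms proportional to $y_uy_u^\dagger$ do not affect the $Z$ couplings of down-type quarks at any order in the strong coupling.

For $1/R'=2$ TeV, $c_L=0.4$ and $c_R=0$ the top mass requires $\epsilon\simeq0.045$ and $Y_5\simeq3.9$. In this case $F(m_Z^2)-1\simeq10^{-4}$.

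\vspace*{0.2cm}

Finally, we list the constraints that the mechanism does not remove. The $G_q$ fields do not couple to the Higgs, so the tree-level oblique parameters keep their usual values, $T=0$ and, in RS1, $S\simeq2\pi v^2R'^2$~\cite{ADMS}. At $1/R'=2$ TeV this is $S\simeq0.1$, which calls for a positive loop contribution to $T$. Four-quark operators and direct KK production still probe the compositeness of the light doublets, and the factor $\kappa$ makes these bounds stronger. The bulk couplings are also larger than usual, since without brane terms $1/g^2=L(1/g_*^2+1/g_{*q}^2)$.

In RS1 the KK quarks of all three generations contribute to $gg\to h$ at order $\mu^2$, which is a serious constraint for large Yukawa couplings~\cite{MNNS}. The MCH version is free of this problem. Its symmetric limit has SO(5) invariant UV BC's for the fermions, so the spectrum is independent of $\theta$. Up to light quark masses, only the top tower then contributes to $gg\to h$ and to the fermionic Higgs potential. With $g_*=g_{*q}\simeq5.4$, the top mass requires $\epsilon(1-4c_R^2)\simeq0.2$ in Model A and $0.4$ in Model B.

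We have treated $\theta$ as a parameter and have not performed a global fit. We therefore do not quote a lowest allowed KK mass.

\section{Conclusions}

We have shown that an extra dimensional GIM mechanism can coexist with a heavy top without shifting the tree-level couplings of the light quarks by $(m_tR')^2$. If the isospin of the quarks and that of the Higgs are identified only on the UV brane, the right handed kinetic terms are the common source of flavor violation and of vertex corrections. The left handed $W$ and $Z$ couplings then deviate from those of elementary quarks by amounts of order $m_f^2/(m_tM)$ at most, to all orders in the Higgs VEV, apart from a common form factor that equals one at zero momentum. This removes the tree-level bound that has dominated left universal models, with no flavor breaking in the bulk or on the IR brane. The one-loop top contribution and a combined fit with collider data remain to be worked out.

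\end{document}
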